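\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}[Lemma]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\bG}{{\bf\Gamma}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cA}{{\cal A}}
\newcommand{\Rel}{{\rm Rel}}
\newcommand{\Op}{{\rm Op}}
\newcommand{\eop}{\hfill$\Box$\medskip}
\begin{document}

\begin{center}
{\Large\bf Local rough paths of arbitrary roughness\\ by reflection positivity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
We construct local iterated integrals over every reflection positive, M\"obius covariant noise with discrete scaling spectrum and natural moment bounds, whatever its Hurst indices. No Gaussian structure is assumed. After subtraction of finitely many local counterterms, iterated sums converge to a family satisfying the Chen and H\"older properties. All such stationary families are classified, and away from resonances exactly one is self-similar.

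For fractional Brownian motion with Hurst index $\alpha\le1/4$, local iterated integrals are known not to exist in $L^2$. We replace the $L^p$ norms by weaker \emph{reflection norms}, which control all joint moments over non-overlapping intervals. They satisfy a H\"older inequality and an interpolation inequality, from which we deduce an operator product expansion. A sewing argument does the rest. Under an additional smoothing hypothesis, linear equations are solved for arbitrary bounded couplings.
\end{quote}

\tableofcontents

\section{Introduction}

Let $\Gamma$ be a smooth path in $\R^d$, with derivative $\phi=(\phi_1,\ldots,\phi_d)$, and let $A_1,\ldots,A_d$ be matrices. The solution of
\begin{equation}\label{ode}
dY_t=Y_t\sum_{i=1}^d A_i\,\phi_i(t)\,dt,\qquad Y_0=1,
\end{equation}
is the series $\sum_wA_w\bG^w_{0t}$. Here $w=i_1\ldots i_n$ ranges over words, $A_w=A_{i_1}\cdots A_{i_n}$, and
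$$\bG^w_{st}=\int_{s<t_1<\ldots<t_n<t}\phi_{i_1}(t_1)\cdots\phi_{i_n}(t_n)\,dt_1\ldots dt_n .$$
When $\Gamma$ is irregular, the theory of T. Lyons \cite{Lyo} reduces the study of such equations to finding a substitute for these integrals, called a \emph{rough path}.

Substitutes always exist, by a theorem of T. Lyons and N. Victoir \cite{LV}. J. Unterberger \cite{Unt} gave an explicit one by Fourier normal ordering, and others followed \cite{NT,TZ,Xu}. These constructions depend on choices. They are also \emph{non-local}: $\bG_{st}$ depends on the noise outside $[s,t]$. The introduction of \cite{Unt} calls for a less arbitrary procedure, built on counterterms as in field theory, and for a concrete approximation of the result.

The test case is fractional Brownian motion (fBm) with Hurst index $\alpha$. Polygonal approximations converge for $\alpha>1/4$ \cite{CQ}. For $\alpha\le1/4$ and $d\ge2$, I. Chevyrev and E. Ferrucci \cite{CF} have shown that there is no square-integrable local rough path; see \cite{Han} for Borel lifts. Known ways around this barrier give up locality, add an interaction to the measure \cite{MU}, or let the noise vanish in the limit \cite{Hai}. The general renormalization theorems of rough analysis \cite{CH,LOTT,HS} stop at the same barrier. They also require cumulant bounds or a spectral gap inequality.

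\medskip

The divergent part of the L\'evy area of fBm behaves like a white noise, so it is hardly seen by anything located outside the interval under consideration. This suggests measuring an observable only through its correlations with observables located elsewhere. We show that the barrier then disappears, for a class of noises which need not be close to Gaussian.

A \emph{conformal noise} (Definition \ref{noise}) is a system of correlation functions $\langle\phi_{i_1}(t_1)\cdots\phi_{i_n}(t_n)\rangle$ at distinct times. It is covariant under homographies, with $\phi_i$ of dimension $1-\alpha_i$. It is also reflection positive, obeys the moment bounds dictated by scaling, and has a discrete set of scaling dimensions. Examples include fBm, imaginary exponentials of a log-correlated field, and products of critical Ising spins along a line. If $Q$ is an observable localized in an interval $I$, its \emph{reflection norms} are
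\begin{equation}\label{norm}
\|Q\|_{p,I}=\sup\,\big|\langle\gamma_1Q\cdots\gamma_pQ\rangle\big|^{1/p},\qquad p=2,4,8,\ldots
\end{equation}
The supremum is over all homographies such that $\gamma_1I,\ldots,\gamma_pI$ have disjoint closures. Let $\cL_I$ be the completion for these seminorms. Elements attached to disjoint intervals, adjacent ones included, can be multiplied and have joint moments.

The \emph{weight} of $w=i_1\ldots i_n$ is $|w|=\alpha_{i_1}+\ldots+\alpha_{i_n}$. By a \emph{local rough path} we mean a family $\bG^w_{st}\in\cL_{(s,t)}$, with $\bG^\emptyset=1$ and $\bG^i_{st}=\int_s^t\phi_i$, such that:
\begin{itemize}
\item[(i)] (\emph{H\"older property}) $\|\bG^w_{st}\|_{p,(s,t)}\lesssim(t-s)^\beta$ for $t-s\le1$, for every $p$ and every $\beta<|w|$;
\item[(ii)] (\emph{Chen property}) $\bG^w_{st}=\sum_{w=uv}\bG^u_{sr}\bG^v_{rt}$ for $s<r<t$;
\item[(iii)] (\emph{stationarity}) $\bG^w_{s+h,t+h}$ is the translate of $\bG^w_{st}$ by $h$.
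\end{itemize}

The construction has three ingredients. The first is a H\"older inequality for the norms (\ref{norm}), together with an interpolation inequality between $p=2$ and larger $p$. The second and main one is an \emph{operator product expansion}. For $p=2$ it is just the spectral theorem. Interpolation transfers it to other $p$, at the cost of dividing the order of the remainder by $p$. Since the spectrum is discrete, one can expand far enough to afford this. The leading terms are \emph{scaling fields}, whose Hurst indices form a finite set $\cA\subset(0,1]$. The third ingredient is a sewing lemma, whose only obstructions are integrals of scaling fields. These are the counterterms.

We write $\cF_{\ge\beta}$ for the space spanned by the scaling fields of index at least $\beta$. It is zero for $\beta>1$.

\medskip

\noindent{\bf Main theorem.} {\it Let $\phi$ be a conformal noise with arbitrary Hurst indices $\alpha_1,\ldots,\alpha_d\in(0,1)$. There is $\kappa>0$ such that the following holds.
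\begin{enumerate}
\item Choose $\chi^w\in\cF_{\ge|w|}$ for each word of length at least $2$, and choose any discretization scheme. The renormalized iterated sums of section 2, with mesh $\eps$, converge in every reflection norm at rate $\eps^\kappa$. The limit is a local rough path $\bG[\chi]$ which does not depend on the scheme.
\item Every local rough path equals $\bG[\chi]$ for exactly one $\chi$.
\item Assume that no word of length at least $2$ has its weight in $\cA$. Then exactly one local rough path is self-similar. It satisfies {\rm(i)} with $\beta=|w|$, for all $s<t$.
\end{enumerate}}

For fBm with $\alpha<1/2$ the counterterms are constants, and the assumption in part 3 reads $1/\alpha\notin\N$. Under this assumption the self-similar lift is that of \cite{CQ} when $\alpha>1/4$.

\medskip

Reflection positivity provides a Hilbert space $\cH_+$ and a Hamiltonian $H\ge0$. Under a smoothing hypothesis (U), stated in section 5, the iterated integrals act on $\cH_+$ as bounded operators $\Op_t(\bG^w_{0t})$, and equation (\ref{ode}) can be solved.

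\medskip

\noindent{\bf Corollary.} {\it Assume {\rm(U)}, and let $\bG=\bG[0]$. For all bounded operators $A_1,\ldots,A_d$ on a Hilbert space, the series
$$Y_t=\sum_wA_w\otimes\Op_t(\bG^w_{0t}),\qquad 0<t\le1,$$
converges in norm and extends to a strongly continuous semigroup. It is the norm limit of the renormalized Euler scheme. If the $A_i$ are self-adjoint, then $Y_t=e^{-tH_A}$, where $H_A$ is self-adjoint and bounded below.}

\medskip

The operator $H_A$ is the renormalized version of $H-\sum_iA_i\otimes\phi_i$.

These results have limits. The $\bG^w_{st}$ are in general not random variables, so we do not obtain a pathwise theory of nonlinear equations. The shuffle property involves products over one and the same interval, which are not defined in $\cL_I$. Finally, we verify (U) only for fBm. The main theorem does not use it.

\medskip

Several tools are borrowed. The Hilbert spaces are those of \cite{OS,LM}, and the proof of H\"older's inequality is the chessboard argument of \cite{FILS}. Operator product expansions are due to K. Wilson \cite{Wil}, and their convergence on the vacuum to G. Mack \cite{Mack}. Physicists use them to organize conformal perturbation theory, see e.g.\ \cite{GM}. Lemma \ref{sew} is a relative of the sewing lemmas of \cite{Gub,BZ}. Part 2 of the theorem parallels the classification in \cite{CF} by translations of rough paths \cite{BCFP}.

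For Gaussian noise, renormalization at a fixed order is a classical matter of Feynman diagrams. Non-perturbative results for Gaussian fields and their exponentials may be found in \cite{BLZ,LRV,Lam,HLV}. As far as we know, the norms (\ref{norm}), the expansion in these norms (Lemma \ref{ope}) and the theorem for a general noise are new.

\medskip

The article is organized as follows. Section 1 develops reflection norms and the operator product expansion. The algorithm is described in section 2. H\"older estimates are proved in section 3, the main theorem in section 4 and the Corollary in section 5. Examples are collected in an Appendix.

\medskip

\noindent{\bf Notations.} An \emph{interval} is a non-empty, non-dense open arc of the circle $\R\cup\{\infty\}$, and $I_0=(-1,1)$. A \emph{homography} is an element of $PGL_2(\R)$. We write $\tau_h(t)=t+h$ and $\delta_\lambda(t)=\lambda t$. The decreasing involutive homography fixing the endpoints of $I$ is $\theta_I$; thus $\theta_{I_0}(t)=1/t$. The letter $p$ always denotes one of $2,4,8,\ldots$, and $\lesssim$ means inequality up to a constant factor.

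\section{Conformal noises and reflection norms}

\subsection{From correlations to a Hilbert space}

Fix $\alpha_i\in(0,1)$ and put $\Delta_i=1-\alpha_i$. A \emph{monomial} is a formal commutative product $\phi_{i_1}(t_1)\cdots\phi_{i_n}(t_n)$ with distinct points $t_k$ on the circle. Let $\cO_I$ be the complex span of the monomials whose points lie in $I$. Observables in disjoint intervals can be multiplied. A homography acts multiplicatively on monomials by
$$\gamma\phi_i(t)=|\gamma'(t)|^{\Delta_i}\phi_i(\gamma t),$$
the coordinate $-1/t$ being used at infinity. The action is extended linearly if $\gamma$ is increasing, and antilinearly if $\gamma$ is decreasing.

\begin{Definition}[conformal noise]\label{noise}
A conformal noise is a linear form $\langle\,\cdot\,\rangle$ on the span of all monomials, continuous in the points, such that $\langle1\rangle=1$ and:
\begin{itemize}
\item[(A1)] $\langle\gamma Q\rangle=\langle Q\rangle$ for increasing $\gamma$, and $\langle\gamma Q\rangle=\overline{\langle Q\rangle}$ for decreasing $\gamma$;
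\item[(A2)] the form $(Q,Q')_I=\langle\theta_IQ\cdot Q'\rangle$ is positive semi-definite on $\cO_I$, for one and hence every $I$;
\item[(A3)] $|\langle\phi_{i_1}(t_1)\cdots\phi_{i_n}(t_n)\rangle|\le C_n\prod_k\rho_k^{-\Delta_{i_k}}$ for $n\ge2$ and real $t_k$, where $\rho_k=\min_{j\ne k}|t_j-t_k|$;
\item[(A4)] the spectrum of the operator $L_0$ of Lemma \ref{hilb} has no finite accumulation point.
\end{itemize}
\end{Definition}

Infinite multiplicities are allowed in (A4). By (A1) and (A2), if $Q$ is localized in $I$ and $R$ in the complementary interval, then
\begin{equation}\label{cs}
|\langle QR\rangle|^2\le\langle Q\,\theta_IQ\rangle\,\langle R\,\theta_IR\rangle .
\end{equation}
It is clear from (\ref{norm}) that
\begin{equation}\label{mono}
\|\gamma Q\|_{p,\gamma I}=\|Q\|_{p,I},\qquad\|Q\|_{p,J}\le\|Q\|_{p,I}\quad\mbox{if }I\subset J .
\end{equation}
The supremum in (\ref{norm}) does not change if the intervals are allowed to touch. Indeed, they can be shrunk slightly, and correlations are continuous.

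\begin{Lemma}\label{hilb}
Assume (A1)--(A3). Then $\|Q\|_{p,I}<\infty$, and $\|Q\|_{2,I}^2=(Q,Q)_I$. On the Hilbert space $\cH$ obtained from $\cO_{I_0}$, one has $\delta_\lambda=\lambda^{L_0}$ for $0<\lambda\le1$, with $L_0\ge0$ self-adjoint.
\end{Lemma}

{\bf Proof.} We may take $I=I_0$. Consider a monomial whose points are at distance at least $2\eta$ from each other and from $\pm1$. By (A1) we may assume that $\infty$ lies in none of the closures of the $\gamma_kI_0$. The pole of $\gamma_k$ is then outside $[-1,1]$. Hence $|\gamma_k'|\ge|\gamma_k'(t)|/4$ on $[t-\eta,t+\eta]$, for every point $t$ of the monomial. So all other points of the configuration are at distance at least $\eta|\gamma'_k(t)|/4$ from $\gamma_kt$, and (A3) gives a bound independent of the $\gamma_k$. The same bound holds when the $p$ factors are images of different monomials. This proves finiteness.

Write $|Q|=(Q,Q)_{I_0}^{1/2}$, so that $|Q|\le\|Q\|_{2,I_0}$. The operator $\delta_\lambda$ is symmetric by (A1), whence $|\delta_\lambda Q|^2\le|Q|\,|\delta_{\lambda^2}Q|$. Iterating and using (\ref{mono}), we get $|\delta_\lambda Q|\le|Q|^{1-2^{-n}}\|Q\|_{2,I_0}^{2^{-n}}$ for all $n$. So the $\delta_\lambda$ form a semigroup of self-adjoint contractions. It is strongly continuous because correlations are continuous.

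Finally, any two intervals with disjoint closures are sent by some homography to $\lambda I_0$ and $\theta_{I_0}I_0$, with $\lambda<1$. Thus $|\langle\gamma_1Q\cdot\gamma_2Q\rangle|=|(Q_2,\delta_\lambda Q_1)_{I_0}|$, where $|Q_1|=|Q_2|=|Q|$. This gives $\|Q\|_{2,I_0}\le|Q|$. \eop

\subsection{H\"older and interpolation inequalities}

\begin{Lemma}\label{holder}
The $\|\cdot\|_{p,I}$ are seminorms, non-decreasing in $p$. For disjoint intervals $I_k$, and for $Q_k\in\cO_{I_k}$ and $Q\in\cO_I$,
\begin{align}
|\langle Q_1\cdots Q_p\rangle|&\le\|Q_1\|_{p,I_1}\cdots\|Q_p\|_{p,I_p},\label{h1}\\
\|Q_1Q_2\|_{p,I}&\le\|Q_1\|_{2p,I_1}\|Q_2\|_{2p,I_2}\qquad(I_1,I_2\subset I),\label{h2}\\
\|Q\|_{p,I}&\le\|Q\|_{2,I}^{1/p}\,\|Q\|_{2p,I}^{1-1/p}.\label{h3}
\end{align}
\end{Lemma}

{\bf Proof.} For (\ref{h1}) we may assume that $\|Q_k\|_{p,I_k}\le1$ for all $k$, and prove the bound $1$. Call \emph{configuration} a product $\gamma_1Q_{k_1}\cdots\gamma_pQ_{k_p}$ in which the intervals $\gamma_jI_{k_j}$ have disjoint closures. Let $M$ be the supremum of $|\langle\,\cdot\,\rangle|$ over all configurations. It is finite by the preceding proof.

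Suppose a configuration contains a run of $m\le p/2$ cyclically consecutive images of the same $Q_k$. Choose an interval $K$ with endpoints in the gaps, containing exactly $p/2$ factors, and having the run at one end. Inequality (\ref{cs}) for $K$ bounds the correlation by the geometric mean of those of two configurations. One of them contains a run of length $2m$, and the other is bounded by $M$.

Starting from $m=1$, we reach in $\log_2p$ steps a configuration made of images of a single $Q_k$. Its correlation is at most $1$. Hence $M\le M^{1-1/p}$, that is, $M\le1$. Touching intervals are handled by continuity.

The triangle inequality follows by expanding the product in (\ref{norm}). Monotonicity in $p$ follows by inserting $p$ factors $1$ in a gap. Inequality (\ref{h2}) is (\ref{h1}) with $2p$ factors. For (\ref{h3}), apply (\ref{cs}) to the interval $\gamma_1I$, with $R=\gamma_2Q\cdots\gamma_pQ$. By (\ref{h1}), $\langle R\,\theta_{\gamma_1I}R\rangle\le\|Q\|_{2p,I}^{2p-2}$. \eop

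Let $\cL_I$ be the separated completion of $\cO_I$ for these seminorms. It is the projective limit of the Banach completions for the individual seminorms. Products, correlations, homographies and all the above inequalities extend to it. For $I\subset J$, we use the same letter for an element of $\cL_I$ and its image in $\cL_J$.

Inequality (\ref{h3}) has two immediate consequences. First, $\|\cdot\|_{2,I}$ is a norm on $\cL_I$, so that $\cL:=\cL_{I_0}$ is a subspace of $\cH$. Second, for $Q\in\cL_I$,
\begin{equation}\label{cont}
\gamma\mapsto\gamma Q\in\cL_J\quad\mbox{is continuous on }\{\gamma:\gamma I\subset J\}.
\end{equation}
Indeed, for $Q\in\cO_I$ this map is continuous for $p=2$ and bounded for every $p$. The general case follows by density and (\ref{mono}).

We write $\|\cdot\|_p$ for the norms of $\cL$. For a family of elements $Q\in\cL_I$, the notation $Q=O(x)$ means that $\|Q\|_{p,I}\le C_p\,x$ for every $p$. The constants $C_p$ never depend on times, intervals or meshes.

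\subsection{The operator product expansion}

Let $\pi_\Delta$ be the spectral projection of $L_0$ on the eigenvalue $\Delta$, and let $\pi=\sum_{\Delta<1}\pi_\Delta$. This is a finite sum.

\begin{Lemma}[key estimate]\label{ope}
Let $Q\in\cL$. Then $\pi_\Delta Q\in\cL$ for $\Delta<1$, and for every $p$,
$$\|\pi_\Delta Q\|_p\le C_p\|Q\|_{2p},\qquad\|\delta_\lambda(Q-\pi Q)\|_p\le C_p\,\lambda\,\|Q\|_{2p}\quad(0<\lambda\le1).$$
\end{Lemma}

{\bf Proof.} The operator $T=\delta_{1/2}$ is a contraction for each norm. Fix $p$. Let $D$ be the finite set of eigenvalues of $L_0$ smaller than $2p$, and let $P(z)=\prod_{\Delta\in D}(z-2^{-\Delta})$. The spectral theorem gives $\|T^nP(T)Q\|_2\lesssim4^{-pn}\|Q\|_2$. On the other hand, $\|T^nP(T)Q\|_{2p}\lesssim\|Q\|_{2p}$. By (\ref{h3}),
\begin{equation}\label{fast}
\|T^nP(T)Q\|_p\lesssim4^{-n}\|Q\|_{2p}.
\end{equation}

Let $\ell_\Delta$, $\Delta\in D$, be the Lagrange interpolation polynomials for the roots of $P$. Their sum is $1$, and $(z-2^{-\Delta})\ell_\Delta(z)$ is a constant multiple of $P(z)$. Hence the sequence $x_n^\Delta=T^n\ell_\Delta(T)Q$ satisfies
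$$\|x^\Delta_{n+1}-2^{-\Delta}x^\Delta_n\|_p\lesssim4^{-n}\|Q\|_{2p}.$$
If $\Delta\ge1$, this gives $\|x^\Delta_n\|_p\lesssim2^{-n}\|Q\|_{2p}$. If $\Delta<1$, it shows that $2^{n\Delta}x_n^\Delta$ has a limit $y^\Delta$ in the completion for $\|\cdot\|_p$, and that
$$\|x^\Delta_n-2^{-n\Delta}y^\Delta\|_p\lesssim4^{-n}\|Q\|_{2p}.$$

Replacing $p$ by a larger exponent changes $\ell_\Delta$ by a polynomial multiple of $P$. By (\ref{fast}), this does not change the limit for $\|\cdot\|_p$. The limits obtained for the various $p$ are therefore compatible, and define an element $y^\Delta\in\cL$. In $\cH$ the limit is $\pi_\Delta Q$, by the spectral theorem. So $y^\Delta=\pi_\Delta Q$.

The case $n=0$ gives the first bound. Summing over $\Delta\in D$ gives the second one for $\lambda=2^{-n}$. Other values of $\lambda$ follow, since dilations are contractions. \eop

\subsection{Scaling fields and relevant parts}

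Let $\cA$ be the set of numbers $1-\Delta$, where $\Delta<1$ is an eigenvalue of $L_0$.

\begin{Definition}[scaling fields]
A scaling field of index $a\in\cA$ is an element of $\cF_a=\cL\cap\ker(L_0-1+a)$. We put $\cF=\bigoplus_a\cF_a$, and denote partial sums by $\cF_{\ge\beta}$, $\cF_{>\beta}$.
\end{Definition}

For instance $1\in\cF_1$ and $\phi_i(0)\in\cF_{\alpha_i}$. Let $\psi\in\cF_a$, and let $t$ be a point of a bounded interval $I$. Define
$$\psi(t)=r^{a-1}\tau_t\delta_r\psi\in\cL_I,\qquad 0<r\le{\rm dist}(t,\partial I).$$
This does not depend on $r$, and it is continuous in $t$ by (\ref{cont}). Moreover $\|\psi(t)\|_{p,I}\le{\rm dist}(t,\partial I)^{a-1}\|\psi\|_p$. So $\int_I\psi=\int_I\psi(t)\,dt$ converges in $\cL_I$ and is additive in $I$, with
\begin{equation}\label{int}
\Big\|\int_I\psi\Big\|_{p,I}\lesssim|I|^a\|\psi\|_p,\qquad\delta_\lambda\int_I\psi=\lambda^{-a}\int_{\lambda I}\psi .
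\end{equation}

As $\lambda\to0$,
$$\lambda^{a-1}\delta_\lambda\int_{I_0}\psi=\lambda^{-1}\int_{-\lambda}^\lambda\psi\longrightarrow2\psi .$$
Hence $\pi_\Delta\int_{I_0}\psi$ vanishes for $\Delta<1-a$, and equals $2\psi$ for $\Delta=1-a$. The continuous map $\psi\mapsto\pi\int_{I_0}\psi$ from $\cF$ to itself is thus triangular with diagonal $2$. It has a continuous inverse, which justifies the next definition.

\begin{Definition}[relevant part]
Let $Q\in\cL_I$, where $I$ is bounded, and let $\gamma:I\to I_0$ be the increasing affine bijection. The relevant part $\Rel\,Q$ is the unique $\psi\in\cF$ such that $\pi\gamma(Q-\int_I\psi)=0$. Its components are denoted by $\Rel_aQ$, $\Rel_{\ge\beta}Q$, and so on.
\end{Definition}

The map $\Rel$ is linear and continuous, and $\Rel\int_I\psi=\psi$.

\begin{Lemma}[sums of translates]\label{sum}
Let $Q\in\cL_{(0,r)}$, with $Q=O(x)$. Then $\Rel_aQ=O(xr^{-a})$, and in $\cL_{(0,nr)}$,
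$$\sum_{j=0}^{n-1}\tau_{jr}Q=\int_0^{nr}\Rel\,Q+O\big(x(1+\log n)\big).$$
\end{Lemma}

{\bf Proof.} The first claim follows from continuity on $I_0$ and from (\ref{int}). Let $R=Q-\int_0^r\Rel\,Q$. By Lemma \ref{ope} and (\ref{mono}), $R=O(xr/|J|)$ in $\cL_J$, for every concentric interval $J\supset(0,r)$. Now the cell $(jr,(j+1)r)$ is concentric with a subinterval of $(0,nr)$ of length $(2\min(j,n-1-j)+1)r$. It remains to sum over $j$. \eop

For a classical noise and the usual $L^2$ norm, one would expect a remainder of order $\sqrt n$ in this formula. Applied to the area, that remainder is the source of the barrier at $1/4$.

\section{Renormalization: the algorithm step by step}

Fix $\chi^w\in\cF_{\ge|w|}$ for every word of length at least $2$. The mesh $\eps$ is the inverse of a positive integer, and $\Lambda_\eps=\{\eps,2\eps,\ldots,1\}$.

\begin{itemize}
\item \emph{Step 1 (discretization scheme).} A scheme is an arbitrary family $e^w\in\cL_{(0,1)}$, indexed by the words of length at least $2$.

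\item \emph{Step 2 (one cell).} Put $E^\emptyset_\eps=1$ and $E^i_\eps=\int_0^\eps\phi_i$. For longer words, put
$$E^w_\eps=\eps^{|w|}\delta_\eps e^w+\int_0^\eps c^w_\eps,$$
where the \emph{counterterm} $c^w_\eps\in\cF_{\ge|w|}$ is still to be chosen.

\item \emph{Step 3 (iterated sums).} For $t=m\eps\in\Lambda_\eps$, let
$$G_\eps^w(t)=\sum_{w=w_0\ldots w_{m-1}}\ \prod_{j=0}^{m-1}\tau_{j\eps}E^{w_j}_\eps\ \in\cL_{(0,t)},$$
where the words $w_j$ may be empty. Then $G^i_\eps(t)=\int_0^t\phi_i$, and
\begin{equation}\label{chen}
G^w_\eps(s+t)=\sum_{w=uv}G^u_\eps(s)\cdot\tau_sG^v_\eps(t).
\end{equation}

\item \emph{Step 4 (choice of counterterms).} One has $G^w_\eps(t)=\tilde G^w_\eps(t)+\int_0^tc^w_\eps$, where $\tilde G^w_\eps$ involves only the counterterms of shorter words. Set inductively $c^w_\eps=\chi^w-\Rel_{\ge|w|}\tilde G^w_\eps(1)$. Equivalently,
\begin{equation}\label{normal}
\Rel_{\ge|w|}\,G^w_\eps(1)=\chi^w .
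\end{equation}
\end{itemize}

Only the finitely many words with $|w|\le1$ receive a counterterm. The choice $e^w=0$ gives Riemann sums, that is, the Euler scheme for (\ref{ode}). For fBm one may also take $e^{i_1\ldots i_n}=\frac1{n!}\prod_k\int_0^1\phi_{i_k}$, see the Appendix. This gives the polygonal approximation.

\section{H\"older estimates}

\subsection{A sewing lemma}

For a family $G(t)\in\cL_{(0,t)}$, $t\in\Lambda_\eps$, put
$$\partial G(s,t)=G(s+t)-G(s)-\tau_sG(t)\in\cL_{(0,s+t)}\qquad(s+t\le1).$$
This vanishes when $G(t)=\int_0^t\psi$.

\begin{Lemma}\label{sew}
Let $\beta>0$, $\beta\notin\cA$. Assume that $G(\eps)=O(x\eps^\beta)$ and $\partial G(s,t)=O(x(s+t)^\beta)$. Then
$$G(t)=\int_0^t\Rel_{>\beta}\,G(1)+O(xt^\beta),\qquad t\in\Lambda_\eps .$$
\end{Lemma}

{\bf Proof.} We may take $x=1$. Consider the scales $r_k=2^k\eps\le1$. Put $Q_0=G(\eps)$, and $Q_k=\partial G(r_{k-1},r_{k-1})$ for $k\ge1$. Then $Q_k=O(r_k^\beta)$ in $\cL_{(0,r_k)}$. By induction on $l$, and then by Lemma \ref{sum},
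$$G(r_l)=\sum_{k\le l}\ \sum_{0\le j<2^{l-k}}\tau_{jr_k}Q_k=\sum_{k\le l}\int_0^{r_l}\Rel\,Q_k+O\Big(\sum_{k\le l}r_k^\beta(1+l-k)\Big).$$
The last term is $O(r_l^\beta)$.

Let $\psi=\sum_k\Rel_{>\beta}Q_k$, the sum being over all scales, and let $G'(t)=G(t)-\int_0^t\psi$. Then
$$G'(r_l)=\sum_{a<\beta}\sum_{k\le l}\int_0^{r_l}\Rel_aQ_k-\sum_{a>\beta}\sum_{k>l}\int_0^{r_l}\Rel_aQ_k+O(r_l^\beta).$$
The general term is $O(r_k^{\beta-a}r_l^a)$. Both sums over $k$ are geometric and dominated by the terms with $k$ close to $l$. Hence $G'(r_l)=O(r_l^\beta)$.

If $r_l<t<2r_l$, write
$$G'(t)=G'(r_l)+\partial G(r_l,t-r_l)+\tau_{r_l}G'(t-r_l),$$
and repeat with $t-r_l$ in place of $t$. The successive values of $l$ decrease strictly, so $G'(t)=O(t^\beta)$.

In particular, $\Rel_{>\beta}G(1)-\psi=\Rel_{>\beta}G'(1)=O(1)$. By (\ref{int}), the integral of this difference over $(0,t)$ is $O(t^\beta)$. \eop

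\subsection{Uniform bounds and comparison of schemes}

The set $\cA$ is finite, and the set of weights is locally finite. We can therefore fix $\kappa>0$ such that $2\kappa<\min_i\alpha_i$ and
\begin{equation}\label{gap}
\cA\cap[\,|w|-2\kappa,|w|\,)=\emptyset\qquad\mbox{for every word }w .
\end{equation}

\begin{Lemma}[uniform H\"older estimate]\label{unif}
For every non-empty word $w$ and every $\beta<|w|$, one has $G^w_\eps(t)=O(t^\beta)$ on $\Lambda_\eps$.
\end{Lemma}

{\bf Proof.} For letters this is (\ref{int}). We argue by induction on the length, and may assume that $\beta\ge|w|-\kappa$. By (\ref{mono}), $\tilde G^w_\eps(\eps)=\eps^{|w|}\delta_\eps e^w=O(\eps^\beta)$. By (\ref{chen}), (\ref{h2}) and the induction hypothesis,
$$\partial\tilde G^w_\eps(s,t)=\sum_{w=uv;\ u,v\ne\emptyset}G^u_\eps(s)\cdot\tau_sG^v_\eps(t)=O((s+t)^\beta).$$
By (\ref{gap}), $\beta\notin\cA$ and $\Rel_{>\beta}=\Rel_{\ge|w|}$. Lemma \ref{sew} and Step 4 now give $G^w_\eps(t)=\int_0^t\chi^w+O(t^\beta)=O(t^\beta)$. \eop

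\begin{Lemma}[comparison]\label{comp}
Let $G$ and $G'$ be two families on $\Lambda_\eps$ which are equal to $1$ on the empty word and to $\int_0^t\phi_i$ on the letter $i$. Assume that both satisfy (\ref{chen}), (\ref{normal}) with the same $\chi$, and the bounds of Lemma \ref{unif}. Then, for every $\beta<|w|$,
$$G^w(t)-G'^w(t)=O(\eps^\kappa t^{\beta-\kappa}).$$
\end{Lemma}

{\bf Proof.} Let $R=G-G'$. It vanishes on letters. We argue again by induction, with $\beta\ge|w|-\kappa$. By assumption $R^w(\eps)=O(\eps^\kappa\eps^{\beta-\kappa})$. By (\ref{h2}) and the induction hypothesis,
$$\partial R^w(s,t)=\sum_{w=uv;\ u,v\ne\emptyset}\Big(R^u(s)\,\tau_sG^v(t)+G'^u(s)\,\tau_sR^v(t)\Big)=O\big(\eps^\kappa(s+t)^{\beta-\kappa}\big).$$
By (\ref{gap}) and (\ref{normal}), $\Rel_{>\beta-\kappa}R^w(1)=\Rel_{\ge|w|}R^w(1)=0$. Apply Lemma \ref{sew} with exponent $\beta-\kappa>0$ and $x=\eps^\kappa$. \eop

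\section{Proof of the main theorem}

\subsection{Convergence and the Chen property}

Apply Lemma \ref{comp} to $G_{1/n}$ and to the restriction of $G_{1/nm}$ to $\Lambda_{1/n}$. Their difference is $O(n^{-\kappa})$, uniformly in $m$. Hence, for rational $t\in(0,1]$, the elements $G^w_\eps(t)$ with $t\in\Lambda_\eps$ converge at rate $\eps^\kappa$ to some $G^w(t)\in\cL_{(0,t)}$. The same lemma shows that the limit does not depend on the scheme. The limit inherits (\ref{chen}), (\ref{normal}) and the bounds of Lemma \ref{unif}.

These properties give $G^w(t')-G^w(t)=O((t'-t)^\kappa)$ in $\cL_{(0,t')}$, for rationals $t<t'$. For real $t\in(0,1]$ we may thus define $G^w(t)\in\cL_{(0,t)}$ as the limit along rationals increasing to $t$. The H\"older bounds persist.

Slightly more is true. If $t_n\to t$ are rational and $0\le h_n\le t-t_n$, then
\begin{equation}\label{shift}
\tau_{h_n}G^w(t_n)\to G^w(t)\quad\mbox{in }\cL_{(0,t)} .
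\end{equation}
Indeed, for a fixed rational $r<t$ and large $n$, the left-hand side equals $\tau_{h_n}G^w(r)+O((t-r)^\kappa)$, and $\tau_{h_n}G^w(r)\to G^w(r)$ by (\ref{cont}).

Now let $s+t\le1$, and take rationals $s_n\uparrow s$ and $t_n\uparrow t$. Translating (\ref{chen}) by $s-s_n$ gives
$$\tau_{s-s_n}G^w(s_n+t_n)=\sum_{w=uv}\tau_{s-s_n}G^u(s_n)\cdot\tau_sG^v(t_n).$$
By (\ref{shift}) and (\ref{h2}), identity (\ref{chen}) holds for real times.

Put $\bG^w_{st}=\tau_sG^w(t-s)$ for $t-s\le1$, and extend to longer intervals by subdivision and the Chen property. Two subdivisions give the same result, since they have a common refinement. This defines the local rough path $\bG[\chi]$ and proves part 1.

\subsection{Classification and self-similarity}

Let $\bG$ be any local rough path, and put $\chi^w=\Rel_{\ge|w|}\bG^w_{01}$. Lemma \ref{comp} applies to $\bG_{0t}$ and $\bG[\chi]_{0t}$ on every $\Lambda_\eps$. Letting $\eps\to0$, we see that they agree for rational $t\le1$. By (i), (ii) and (iii) they agree on all intervals. Conversely, $\chi$ is recovered from $\bG[\chi]$ by (\ref{normal}). This proves part 2.

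Dilations act on local rough paths by
$$(S_\lambda\bG)^w_{st}=\lambda^{-|w|}\delta_{1/\lambda}\bG^w_{\lambda s,\lambda t},$$
and \emph{self-similar} means fixed by every $S_\lambda$. By part 2, $S_2\bG[\chi]=\bG[\chi']$ for a unique $\chi'$. By construction, $\bG[\chi]^w_{st}-\int_s^t\chi^w$ depends only on the data attached to shorter words. So (\ref{int}) gives, for the component of index $a\ge|w|$,
$$\chi'^w_a=2^{a-|w|}\chi^w_a+\mbox{a function of the data attached to shorter words}.$$
Under the assumption of part 3, $2^{a-|w|}\ne1$. The triangular system $\chi'=\chi$ then has exactly one solution. Thus $S_2$ has a unique fixed point. Every $S_\lambda$ commutes with $S_2$, and so fixes it too. By (\ref{mono}), its norms are exactly proportional to $(t-s)^{|w|}$. \eop

\section{Linear equations}

Put $\|Q\|_{\infty,I}=\sup_p\|Q\|_{p,I}$. By (\ref{h2}), this norm is submultiplicative on disjoint intervals. In this section we assume:
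\begin{itemize}
\item[(U)] there are $\lambda_0\in(0,1)$ and $C$ such that $\|\delta_{\lambda_0}Q\|_\infty\le C\|Q\|_2$ for all $Q\in\cO_{I_0}$.
\end{itemize}
By density, the same bound holds on $\cL$. It gives $\|\pi_\Delta Q\|_\infty\lesssim\|Q\|_2$ for $\Delta<1$. For $\lambda\le\lambda_0$ it also gives
$$\|\delta_\lambda(Q-\pi Q)\|_\infty\lesssim\|\delta_{\lambda/\lambda_0}(Q-\pi Q)\|_2\lesssim\lambda\|Q\|_2 .$$
So Lemma \ref{ope} holds with $p=\infty$. Take $e^w=0$ and $\chi^w=0$. The proofs of Lemmas \ref{sum}, \ref{sew}, \ref{unif} and \ref{comp} then apply without change to the single norm $\|\cdot\|_\infty$. In particular, $G^w_\eps(t)\to\bG^w_{0t}$ in this norm.

\begin{Lemma}[factorial decay]\label{fact}
Let $0<\beta<\min_i\alpha_i$. There is $C$ such that, for every word $w$ of length $n$, every $\eps$ and every $t\in\Lambda_\eps$,
$$\|G^w_\eps(t)\|_{\infty,(0,t)}\le C^nt^{n\beta}/(n!)^{\beta/2}.$$
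The same bound holds for $\bG^w_{0t}$, $t\le1$.
\end{Lemma}

{\bf Proof.} Let $b_n$ be the maximum of $t^{-n\beta}\|G^w_\eps(t)\|_\infty$ over $t\in\Lambda_\eps$ and over words of length $n$. For each $n$ it is bounded uniformly in $\eps$. For large $n$ one has $G^w_\eps(\eps)=0$. Any other $t\in\Lambda_\eps$ is a sum of two elements of $\Lambda_\eps$ not exceeding $2t/3$. So (\ref{chen}) gives
$$b_n\le(2/3)^{n\beta}\Big(2b_n+\sum_{0<k<n}b_kb_{n-k}\Big),$$
and hence $b_n\le2(2/3)^{n\beta}\sum_{0<k<n}b_kb_{n-k}$ for large $n$. Now $\binom nk\le2^n$, and $2n(2\sqrt2/3)^{n\beta}\le1$ for large $n$. The bound follows by induction, and it passes to the limit. \eop

Let $\cH_+$ be the Hilbert space obtained from $\cO_{(0,\infty)}$. For $Q\in\cL_{(0,t)}$ and $F\in\cL_{(0,\infty)}$, put $\Op_t(Q)F=Q\cdot\tau_tF$. Let $\sigma_t(u)=t-u$.

\begin{Lemma}\label{op}
If $\|Q\|_{\infty,(0,t)}<\infty$, then $\Op_t(Q)$ extends to an operator on $\cH_+$ of norm at most $\|Q\|_{\infty,(0,t)}$. Its adjoint is $\Op_t(\sigma_tQ)$.
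\end{Lemma}

{\bf Proof.} The elements $F$ with $\|F\|_\infty<\infty$ include all monomials, so they are dense. They form a subspace stable under $X=\Op_t(Q)$ and $X'=\Op_t(\sigma_tQ)$. By (A1) applied to $\sigma_t$, these operators are adjoint to each other on that subspace. Iterating the Cauchy--Schwarz inequality gives, for $n=2^k$,
$$\|X'XF\|_2\le\|F\|_2^{1-1/n}\|(X'X)^nF\|_2^{1/n}\le\|F\|_2^{1-1/n}\,\|Q\|_\infty^2\,\|F\|_\infty^{1/n}.$$
Let $n\to\infty$. \eop

In particular, $\Op_t(1)$ is a strongly continuous semigroup of self-adjoint contractions. We write it as $e^{-tH}$.

\medskip

{\bf Proof of the Corollary.} The series converges in norm by Lemmas \ref{fact} and \ref{op}. Since $\Op_{s+t}(Q\cdot\tau_sQ')=\Op_s(Q)\Op_t(Q')$, the Chen property gives $Y_{s+t}=Y_sY_t$ for $s+t\le1$. So $Y$ extends to a semigroup. It is strongly continuous, because $\|Y_t-1\otimes e^{-tH}\|\lesssim t^\beta$.

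In the same way, for $t\in\Lambda_\eps$, the renormalized Euler scheme is
$$\Big(\sum_{|w|\le1}A_w\otimes\Op_\eps(E^w_\eps)\Big)^{t/\eps}=\sum_wA_w\otimes\Op_t(G^w_\eps(t)).$$
Its distance to $Y_t$ tends to $0$, uniformly in $t$, by Lemma \ref{fact} and dominated convergence.

Finally, let $\bar w$ be the reversal of $w$. The family $\sigma_{s+t}\bG^{\bar w}_{st}$ is a local rough path. The reflection $u\mapsto-u$ commutes with dilations, so it preserves each $\cF_a$ and commutes with $\Rel$. Hence this family also has $\chi=0$, and it equals $\bG$ by part 2 of the main theorem. If the $A_i$ are self-adjoint, Lemma \ref{op} then shows that $Y_t$ is self-adjoint. A strongly continuous semigroup of bounded self-adjoint operators is of the form $e^{-tH_A}$, with $H_A$ self-adjoint and bounded below. \eop

\section{Appendix. Examples of conformal noises}

\subsection{Two non-Gaussian families}

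\emph{Imaginary exponentials.} Let $\Delta\in(0,1)$ and $V_{\pm1}=\phi_1\pm{\rm i}\phi_2$. For a monomial $Q=\prod_kV_{q_k}(t_k)$, put
$$q(Q)=\sum_kq_k,\qquad m_n(Q)=\sum_kq_kt_k^n,\qquad Z(Q)=\prod_{j<k}|t_j-t_k|^{2\Delta q_jq_k}.$$
Define $\langle Q\rangle=Z(Q)$ if $q(Q)=0$, and $\langle Q\rangle=0$ otherwise. These are the correlations of the exponentials of a log-correlated field. Axiom (A1) follows from the identity
\begin{equation}\label{mob}
|\gamma s-\gamma t|^2=|\gamma'(s)\gamma'(t)|\,|s-t|^2 .
\end{equation}
Axiom (A3) is Onsager's electrostatic inequality. Spread each charge over the circle of radius $\rho_k/2$ around $t_k$ in the plane. A neutral distribution has non-negative logarithmic energy, whence $Z(Q)\le\prod_k(\rho_k/2)^{-\Delta}$ when $q(Q)=0$.

A direct computation gives
$$(Q,Q')_{I_0}={\bf1}_{q(Q)=q(Q')}\,Z(Q)Z(Q')\exp\Big(2\Delta\sum_{n\ge1}\frac{m_n(Q)m_n(Q')}n\Big).$$
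Expanding the exponential proves (A2). It also shows that the spectrum of $L_0$ lies in $\{\Delta q^2+n:q,n\in\N\}$, which proves (A4). The Hurst index $1-\Delta$ is arbitrary.

\medskip

\emph{Ising spins.} Consider the scaling limit of the spin correlations of the critical planar Ising model, at points of a line. Up to normalization, they are the square roots of the correlations of $\sqrt2\,\phi_1$ in the preceding example, with $\Delta=1/4$ \cite{CHI}. This gives (A1) and (A3) with dimension $1/8$. Axiom (A2) for a half-line is inherited from the lattice \cite{FILS}.

For a monomial $Q$, the square of $(Q,\delta_\lambda Q)_{I_0}$ is a convergent power series in $\lambda^{1/4}$. So $(Q,\delta_\lambda Q)_{I_0}$ is one in $\lambda^{1/8}$ near $0$, and the spectral measure of $Q$ is carried by $\frac18\N$. This gives (A4).

The $m$-th powers of these correlations describe the product of $m$ independent spins. They satisfy the four axioms as well, (A2) being a consequence of Schur's product theorem. For $m\le7$ one obtains a conformal noise of Hurst index $1-m/8$.

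\subsection{Fractional Brownian motion}

Let $B$ be a $d$-dimensional fBm with $\alpha<1/2$, and let $\Delta=1-\alpha$. The covariance of $B'$ is negative off the diagonal. We put $\phi={\rm i}B'$, normalized so that $\langle\phi_j(s)\phi_k(t)\rangle=\delta_{jk}|t-s|^{-2\Delta}$. Higher correlations are given by Wick's formula, so (A1) and (A3) follow from (\ref{mob}) and from $|t_j-t_k|^2\ge\rho_j\rho_k$.

The kernel $(\phi_j(s),\phi_j(t))_{I_0}=(1-st)^{-2\Delta}$ is a power series in $st$ with positive coefficients. It defines a one-particle space $\mathfrak h$, on which $L_0$ has the eigenvalues $\Delta+n$, $n\in\N$, each with multiplicity $d$. Wick ordering embeds $\cH$ in the symmetric Fock space over $\mathfrak h$. This proves (A2) and (A4). Since $2\Delta>1$, the space $\cF$ is spanned by $1$ and the $\phi_j(0)$, and $\cA=\{\alpha,1\}$.

\medskip

\emph{Comparison with random variables.} Let $F$ be a polynomial in the variables $\int f\phi_j$, with $f\in C_c^\infty(I)$. It is a sum of integrals of Wick products $:\!\phi_{j_1}(t_1)\cdots\phi_{j_n}(t_n)\!:$. These products are bounded in $\cL_I$ when the points stay in a compact subset of $I$. So the same integrals define an element of $\cL_I$. By Wick's formula, this assignment respects expectations and products over disjoint intervals.

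The law of $B'$ is invariant under the action of homographies, by the conformal invariance of the $\dot H^{1/2-\alpha}$ norm \cite{Lieb}. The usual H\"older inequality therefore gives $\|F\|_{p,I}\le\|F\|_{L^p}$. By density and hypercontractivity, the assignment extends to all finite chaos expansions in the increments of $B$ over $I$.

Hence the polygonal scheme is covered by section 2. Moreover, for $\alpha>1/4$ the lift of \cite{CQ}, multiplied by ${\rm i}^n$ at level $n$, defines a self-similar local rough path. When $\alpha\ne1/3$, it is the one given by part 3 of the main theorem.

\begin{Lemma}
Fractional Brownian motion with $\alpha<1/2$ satisfies {\rm(U)}.
\end{Lemma}

{\bf Proof.} Let $\gamma_1I_0,\ldots,\gamma_pI_0$ be disjoint bounded intervals. Let $r_k$ be the length of $J_k=\gamma_k(\lambda_0I_0)$, and let $d_{jk}={\rm dist}(J_j,J_k)$. Invariance of the cross-ratio gives $d_{jk}\ge K\max(r_j,r_k)$, where $K=(1-\lambda_0)^2/4\lambda_0$. We take $\lambda_0$ small, so that $K\ge1$.

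Let $C_{jk}$ be the covariance between the $j$-th and $k$-th factors, viewed as a bilinear form on $\mathfrak h$, and put $C_{jj}=0$. As in the proof of Lemma \ref{hilb}, $C_{jk}$ equals $\mu^{L_0}$ up to isometries on either side, where
$$\frac{4\mu}{(1-\mu)^2}=\frac{r_jr_k}{d_{jk}(d_{jk}+r_j+r_k)} .$$
Its Hilbert--Schmidt norm $M_{jk}$ thus satisfies $M_{jk}\lesssim(r_jr_k/d_{jk}^2)^\Delta$. Since $\Delta>1/2$, $r_k\le d_{jk}$ and the $J_k$ are disjoint,
$$\sum_{k\ne j}M_{jk}r_k^{1/2}\lesssim r_j^\Delta\sum_{k\ne j}r_k\,d_{jk}^{-\Delta-1/2}\lesssim r_j^\Delta\int_{Kr_j}^\infty x^{-\Delta-1/2}dx\lesssim K^{1/2-\Delta}r_j^{1/2}.$$
By Schur's test, $\|M\|\le1/2$ for $\lambda_0$ small enough, independently of $p$. The block matrix $C=(C_{jk})$ then satisfies $\|C\|\le1/2$ and $\|C\|_{HS}^2\le p$.

By Wick's formula, $\langle\prod_k\gamma_k\delta_{\lambda_0}Q\rangle$ is a scalar product in the Fock space over $\mathfrak h^{\oplus p}$. One vector is a tensor product of $p$ copies of $Q$ or of its conjugate, and has norm $\|Q\|_2^p$. The other is the Gaussian vector obtained by applying $\exp(\frac12a^*Ca^*)$ to the vacuum. Its norm is $\det(1-C^*C)^{-1/4}\le e^p$. Hence $\|\delta_{\lambda_0}Q\|_p\le e\|Q\|_2$ for every $p$. \eop

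\begin{thebibliography}{99}\small
\bibitem{BLZ} V. Bazhanov, S. Lukyanov, A. Zamolodchikov, Integrable structure of conformal field theory, quantum KdV theory and thermodynamic Bethe ansatz, Commun. Math. Phys. 177 (1996).
\bibitem{BZ} L. Broux, L. Zambotti, The sewing lemma for $0<\gamma\le1$, J. Funct. Anal. 283 (2022).
\bibitem{BCFP} Y. Bruned, I. Chevyrev, P. Friz, R. Prei\ss, A rough path perspective on renormalization, J. Funct. Anal. 277 (2019).
\bibitem{CH} A. Chandra, M. Hairer, An analytic BPHZ theorem for regularity structures, arXiv:1612.08138.
\bibitem{CHI} D. Chelkak, C. Hongler, K. Izyurov, Conformal invariance of spin correlations in the planar Ising model, Ann. of Math. 181 (2015).
\bibitem{CF} I. Chevyrev, E. Ferrucci, Locality of rough path lifts, arXiv:2606.21049.
\bibitem{CQ} L. Coutin, Z. Qian, Stochastic analysis, rough path analysis and fractional Brownian motions, Probab. Theory Related Fields 122 (2002).
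\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. Lieb, B. Simon, Phase transitions and reflection positivity I, Commun. Math. Phys. 62 (1978).
\bibitem{Gub} M. Gubinelli, Controlling rough paths, J. Funct. Anal. 216 (2004).
\bibitem{GM} R. Guida, N. Magnoli, All order I.R. finite expansion for short distance behavior of massless theories perturbed by a relevant operator, Nucl. Phys. B 471 (1996).
\bibitem{Hai} M. Hairer, Renormalisation in the presence of variance blowup, Ann. Probab. 53 (2025).
\bibitem{HS} M. Hairer, R. Steele, The BPHZ theorem for regularity structures via the spectral gap inequality, Arch. Ration. Mech. Anal. 248 (2024).
\bibitem{Han} Z. Han, Rough paths below the Young threshold: an exact scale calculus and the locality phase transition at one quarter, arXiv:2609.05974.
\bibitem{HLV} B. Hinrichs, J. Lampart, J. Valent\'in Mart\'in, Ultraviolet renormalization of spin boson models I, preprint (2025).
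\bibitem{LRV} H. Lacoin, R. Rhodes, V. Vargas, A probabilistic approach of ultraviolet renormalization in the boundary sine-Gordon model, Probab. Theory Related Fields 185 (2023).
\bibitem{Lam} J. Lampart, Hamiltonians for polaron models with subcritical ultraviolet singularities, Ann. Henri Poincar\'e 24 (2023).
\bibitem{Lieb} E. Lieb, Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities, Ann. of Math. 118 (1983).
\bibitem{LOTT} P. Linares, F. Otto, M. Tempelmayr, P. Tsatsoulis, A diagram-free approach to the stochastic estimates in regularity structures, Invent. Math. 237 (2024).
\bibitem{LM} M. L\"uscher, G. Mack, Global conformal invariance in quantum field theory, Commun. Math. Phys. 41 (1975).
\bibitem{Lyo} T. Lyons, Differential equations driven by rough signals, Rev. Mat. Iberoamericana 14 (1998).
\bibitem{LV} T. Lyons, N. Victoir, An extension theorem to rough paths, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 24 (2007).
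\bibitem{Mack} G. Mack, Convergence of operator product expansions on the vacuum in conformal invariant quantum field theory, Commun. Math. Phys. 53 (1977).
\bibitem{MU} J. Magnen, J. Unterberger, From constructive field theory to fractional stochastic calculus II, Ann. Henri Poincar\'e 13 (2012).
\bibitem{NT} D. Nualart, S. Tindel, A construction of the rough path above fractional Brownian motion using Volterra's representation, Ann. Probab. 39 (2011).
\bibitem{OS} K. Osterwalder, R. Schrader, Axioms for Euclidean Green's functions, Commun. Math. Phys. 31 (1973).
\bibitem{TZ} N. Tapia, L. Zambotti, The geometry of the space of branched rough paths, Proc. London Math. Soc. 121 (2020).
\bibitem{Unt} J. Unterberger, H\"older-continuous rough paths by Fourier normal ordering, Commun. Math. Phys. 298 (2010), arXiv:0903.2716.
\bibitem{Wil} K. Wilson, Non-Lagrangian models of current algebra, Phys. Rev. 179 (1969).
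\bibitem{Xu} X. Xu, Stationary causal enhancements of fractional Brownian motion at small Hurst indices, arXiv:2611.24951.
\end{thebibliography}

\end{document}
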